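\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Rd}{{\mathbb R^d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\sd}{\mathsf d}
\def\P{{\mathcal P}}
\def\epsilon{\varepsilon}

\begin{document}
\title[Optimal rates for nonconvex discrete gradient flow]{Optimal rates of convergence for nonconvex discrete gradient flow in the Wasserstein metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Craig showed that the Wasserstein gradient flow of an energy that is $\omega$-convex along generalized geodesics is well-posed, and estimated the error of the JKO scheme, for an Osgood modulus satisfying $\omega(x)=o(\sqrt x)$. We prove that well-posedness and convergence of the scheme require neither generalized geodesics nor the decay condition, and that Osgood's criterion is necessary. We then find the optimal rate of convergence, for both notions of convexity and for initial data of finite energy or finite slope. For a log-Lipschitz modulus, this doubles the known exponents. Our lower bounds also show that, for energies that are convex along geodesics only, the order $1/2$ obtained by Muratori and Savar\'e cannot be improved.
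\end{abstract}

\maketitle

\section{Introduction}

Many models of diffusion, aggregation, and congestion are gradient flows of an energy $E$ in the Wasserstein space $(\P_2(\Rd),W_2)$. Their solutions are usually constructed through the \emph{discrete gradient flow}, or \emph{JKO scheme} \cite{JKO},
\[ \mu^0_\tau=\mu,\qquad \mu^k_\tau\in\operatorname*{argmin}_\nu\Big\{\frac1{2\tau}W_2^2(\mu^{k-1}_\tau,\nu)+E(\nu)\Big\}, \]
and it is natural to ask how far $\mu^n_\tau$ lies from the gradient flow $\mu(t)$ at time $t=n\tau$.

For energies that are semiconvex along generalized geodesics, Ambrosio, Gigli, and Savar\'e gave the optimal answer: the error is $O(\sqrt\tau)$ for data of finite energy and $O(\tau)$ for data of finite slope \cite[Chapter 4]{AGS}. If the energy is semiconvex along geodesics only, the flow still exists \cite{Savare}, and Muratori and Savar\'e proved that the error is $O(\sqrt\tau)$ for data of finite slope \cite{MS}. Laschos recently extended the existence theory to further metric spaces and obtained first order convergence on certain cones \cite{Laschos}. To our knowledge, it was not known whether convexity along Wasserstein geodesics suffices for first order convergence.

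Energies with Newtonian interaction fall outside this theory, even on bounded densities \cite{AS,CLM,CKY}. To treat them, Craig \cite{Craig} developed a theory of \emph{$\omega$-convex} energies, in which the quadratic defect of convexity is replaced by a multiple $\lambda$ of a modulus $\omega$ satisfying Osgood's criterion $\int_0^1dx/\omega(x)=+\infty$. The distance between two gradient flows is then controlled by the solution of
\begin{equation}\label{ode}
\frac d{dt}G_t(\delta)=\lambda\,\ell(G_t(\delta))\,G_t(\delta),\qquad G_0(\delta)=\delta,\qquad \text{where }\ \ell(r):=\frac{\omega(r^2)}{r^2}.
\end{equation}
Error estimates accordingly take the form
\begin{equation}\label{form}
W_2(\mu^n_\tau,\mu(t))\le C\,G_t(\delta_\tau),\qquad t=n\tau .
\end{equation}
Assuming $\omega$-convexity along generalized geodesics and $\omega(x)=o(\sqrt x)$, Craig proved well-posedness and \eqref{form} with $\delta_\tau=\omega(\sqrt\tau)^{1/2}$, which is at least of order $\tau^{1/4}$ \cite[Theorems 3.8 and 3.11]{Craig}. She noted that one may take $\delta_\tau=\omega(\tau)^{1/2}$ if the slope stays bounded along the entire discrete flow \cite[Remark 3.9]{Craig}. We know of no later improvement. She also expected Osgood's criterion to be necessary, asked whether well-posedness holds without the decay condition, and doubted that a rate could be obtained without it.

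The present work answers these questions and identifies the optimal $\delta_\tau$. We first prove that, if $E$ is $\omega$-convex along geodesics for an Osgood modulus, then its gradient flow is well-posed and every discrete gradient flow converges to it (Theorem \ref{wellposed}). For every concave modulus that violates Osgood's criterion, uniqueness fails for some energy (Proposition \ref{necessary}). Our main result is that \eqref{form} holds with the following values of $\delta_\tau$ (Theorem \ref{rates}), and that all four estimates are sharp up to the constant (Theorem \ref{sharp}).
\begin{center}\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l|cc}
$\omega$-convexity along & finite initial energy & finite initial slope\\ \hline
generalized geodesics & $\sqrt\tau$ & $\tau$\\
geodesics & $\sqrt{\tau|\log\tau|}$ & $\sqrt{\tau/\ell(\tau)}$
\end{tabular}
\end{center}
The first entry holds for every concave Osgood modulus, and the whole first row holds under Craig's hypotheses. The second row and the lower bounds require mild regularity of $\omega$, which the two main examples possess. For these, reading the table row by row, the optimal rates at a fixed time $t$ are as follows:
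\begin{enumerate}[(i)]
\item Lipschitz modulus, $\omega(x)=x$:
\[ n^{-1/2},\qquad n^{-1},\qquad (n^{-1}\log n)^{1/2},\qquad n^{-1/2};\]
\item log-Lipschitz modulus, $\omega(x)=x|\log x|$ near zero, with $\varrho:=e^{-2\lambda t}$:
\[ n^{-\varrho/2},\qquad n^{-\varrho},\qquad (n^{-1}\log n)^{\varrho/2},\qquad (n\log n)^{-\varrho/2}.\]
\end{enumerate}
The rate in \cite{Craig} for the log-Lipschitz modulus is $(n^{-1/2}\log n)^{\varrho/2}$, so we double the exponent even without generalized geodesics. For the Lipschitz modulus, the new statements are the third rate and the optimality of the last two.

Our upper bounds do not use the Crandall--Liggett argument of \cite{Craig}. For the first row, we adapt the interpolation and residual estimates of Nochetto, Savar\'e, and Verdi \cite{NSV} and of \cite[Chapter 4]{AGS}. For the second row, we follow Savar\'e's idea of estimating each step from its starting point, at the cost of the jump in the discrete velocity \cite{Savare}; see also \cite{Laschos}. To these we add a Gronwall inequality that loses nothing in $G_t$, weighted estimates of the jumps, and a coarse graining of De Giorgi's variational interpolation.

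The lower bounds in the second row come from uniform measures on ellipses. Their shapes form a nonnegatively curved cone \cite{Takatsu}, on which the two notions of convexity are known to differ \cite{ACGS}. We show that the discrete flow of a convex energy can be trapped near the tip of this cone while the continuous flow escapes.

Section \ref{sec2} fixes definitions and assumptions. Section \ref{sec3} proves well-posedness and the upper bounds, and section \ref{sec4} proves their sharpness. The appendix contains the proof of the Gronwall inequality and removes the concavity of $\omega$ from the well-posedness theorem.

Two questions remain. Our lower bounds concern the class of all $\omega$-convex energies, and a particular Newtonian energy may converge faster. Also, we do not identify the optimal rate for moduli that oscillate strongly near zero.

\section{Gradient flow of $\omega$-convex energies}\label{sec2}

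\subsection{Couplings and $\omega$-convexity}
We represent transport plans by square integrable random vectors and write $\|\cdot\|$ and $\la\cdot,\cdot\ra$ for the $L^2$ norm and inner product. A pair $(X,Y)$ is \emph{optimal} if $\|X-Y\|$ is the Wasserstein distance between the laws of $X$ and $Y$. Plans that share a marginal can be glued along it \cite[Lemma 5.3.2]{AGS}.

A \emph{modulus} is a continuous, nondecreasing, concave function $\omega:[0,+\infty)\to[0,+\infty)$ that vanishes only at zero. Throughout, we fix a modulus $\omega$ and a constant $\lambda>0$. Given $E:\P_2(\Rd)\to\R\cup\{+\infty\}$, we write $D(E)=\{E<+\infty\}$. The following is \cite[Definition 2.4]{Craig}, with $\lambda_\omega=-\lambda$.

\begin{definition}[$\omega$-convexity]
A pair $(Y,Z)$ with laws in $D(E)$ is \emph{admissible} if, with $D=\|Y-Z\|$, the laws $\mu_\alpha$ of $(1-\alpha)Y+\alpha Z$, $\alpha\in[0,1]$, satisfy
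\begin{equation}\label{convex}
E(\mu_\alpha)\le(1-\alpha)E(\mu_0)+\alpha E(\mu_1)+\frac\lambda2\big[(1-\alpha)\omega(\alpha^2D^2)+\alpha\,\omega((1-\alpha)^2D^2)\big].
\end{equation}
The energy $E$ is \emph{$\omega$-convex along geodesics} if any two measures in $D(E)$ are the laws of an optimal admissible pair. It is \emph{$\omega$-convex along generalized geodesics} if any $\mu_0,\mu_1\in D(E)$ and $\nu\in\P_2(\Rd)$ are the laws of some $Y,Z,X$ such that $(X,Y)$ and $(X,Z)$ are optimal and $(Y,Z)$ is admissible.
\end{definition}

\subsection{Main assumption and the associated differential equation}
Let $J_\tau\mu$ be the set of minimizers of $\frac1{2\tau}W_2^2(\mu,\cdot)+E$.

\begin{assumption}[energy functional]\label{main}
The modulus satisfies $\int_0^1dx/\omega(x)=+\infty$. The energy $E$ is proper, lower semicontinuous, and $\omega$-convex along geodesics, and for some $\tau_*>0$ we have $J_\tau\mu\neq\emptyset$ whenever $\mu\in\P_2(\Rd)$ and $0<\tau<\tau_*$.
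\end{assumption}

\begin{remark}
The energies of \cite{Craig} satisfy this assumption, with $\omega$ equal to the concave function $\tilde\omega$ of that paper and any positive $\lambda\ge\lambda_\omega^-$. Assumption \ref{main} does not imply $\omega(x)=O(\sqrt x)$: consider the piecewise linear interpolant of $x^{1/3}$ along a sequence that tends to zero sufficiently fast.
\end{remark}

Set $g(r):=r\ell(r)=\omega(r^2)/r$. By concavity, $\ell$ is nonincreasing, so
\begin{equation}\label{ell}
\omega(r^2)\le\ell(h)\max\{h^2,r^2\},\qquad G_t(C\delta)\le C\,G_t(\delta)\quad\text{for }h>0,\ C\ge1 .
\end{equation}
Osgood's criterion says that $\int_0^1dr/g(r)=+\infty$. It implies that $G_t(\delta)\to G_t(0):=0$ as $\delta\to0$, and that
\begin{equation}\label{liminf}
\liminf_{r\to0}g(r)=0 .
\end{equation}
Some of our results use one of the following regularity conditions:
\begin{align}
&\ell(r^2)\le C\ell(r)\ \text{ for }0<r\le1; \tag{R1}\label{R1}\\
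&g\text{ is nondecreasing, and it is concave on some interval }(0,r_0]. \tag{R2}\label{R2}
\end{align}
Both hold for the Lipschitz modulus, where $G_t(\delta)=e^{\lambda t}\delta$, and for the log-Lipschitz modulus of \cite{Craig}, where $G_t(\delta)=\delta^{e^{-2\lambda t}}$ for small $\delta$. Iterating \eqref{R1} shows that $\ell(r)$ grows at most like a power of $|\log r|$ as $r\to0$.

\begin{lemma}[Gronwall inequality]\label{gronwall}
Let $\delta>0$, and let $a,p,q\ge0$ be bounded and measurable on $[0,T]$. Suppose that, for all $t\le T$, we have $\int_0^tp^2\le\delta^2t$ and
\[ a(t)\le4\delta^2+\int_0^t\Big[3\lambda\,\omega\big(\tfrac23(\sqrt a+2p)^2\big)+2q\,(\sqrt a+\delta)\Big]ds. \]
Then $\sqrt{a(t)}\le\big(7+2\int_0^tq(s)\,G_s(\delta)^{-1}ds\big)\,G_t(\delta)$ for all $t\le T$.
\end{lemma}
\noindent The proof is given in appendix section \ref{app1}.

\subsection{Gradient flow and discrete gradient flow}
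\begin{definition}[gradient flow]
A continuous curve $\mu:[0,+\infty)\to\P_2(\Rd)$, locally absolutely continuous on $(0,+\infty)$, is a \emph{gradient flow} of $E$ if, for all $\nu\in D(E)$ and almost every $t>0$,
\begin{equation}\label{evi}
\frac d{dt}W_2^2(\mu(t),\nu)\le2\big(E(\nu)-E(\mu(t))\big)+\lambda\,\omega\big(W_2^2(\mu(t),\nu)\big).
\end{equation}
\end{definition}
By integration and lower semicontinuity, \eqref{evi} then holds at every $t>0$ for the upper left and right Dini derivatives. Let $\nu(t)$ be a gradient flow of an energy $E'$ with the same domain and with constant $\lambda'\ge0$. The derivative of $W_2^2(\mu(t),\nu(t))$ is almost everywhere at most the sum of these Dini derivatives in the two variables \cite[Lemma 4.3.4]{AGS}, so
\begin{multline}\label{two}
\frac d{dt}W_2^2(\mu(t),\nu(t))\le2(E-E')(\nu(t))-2(E-E')(\mu(t))\\+(\lambda+\lambda')\,\omega\big(W_2^2(\mu(t),\nu(t))\big).
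\end{multline}

A \emph{discrete gradient flow} with initial data $\mu\in D(E)$ is any sequence with $\mu^0_\tau=\mu$ and $\mu^k_\tau\in J_\tau\mu^{k-1}_\tau$. We abbreviate
\[ \mu^k:=\mu^k_\tau,\qquad E_k:=E(\mu^k),\qquad d_k:=W_2(\mu^{k-1},\mu^k). \]
By minimality and the Cauchy--Schwarz inequality,
\begin{equation}\label{basic}
\sum_{j<i\le k}d_i^2\le2\tau(E_j-E_k),\qquad W_2^2(\mu^j,\mu^k)\le2(k-j)\tau(E_j-E_k).
\end{equation}
We use three further facts, none of which requires convexity \cite[Lemma 3.2.2, Lemma 3.1.2, Theorem 3.1.4]{AGS}.
\begin{enumerate}[(F1)]
\item $E$ is bounded below on bounded sets, and $E_0-E_k$ is bounded uniformly for $k\tau\le T$ and $\tau$ small.
\item If $0<\sigma<\tau$ and $w\in J_\sigma\mu^k$, then $W_2(\mu^k,w)\le d_{k+1}$ and $E_{k+1}\le E(w)\le E_k$.
\item With $D_\sigma:=\sup\{W_2(\mu^k,w):w\in J_\sigma\mu^k\}$, De Giorgi's identity holds:
\[ \frac{d_{k+1}^2}{2\tau}+\int_0^\tau\frac{D_\sigma^2}{2\sigma^2}\,d\sigma=E_k-E_{k+1}. \]
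\end{enumerate}

Finally, the \emph{slope} of $E$ is $|\partial E|(\mu):=\limsup_{\nu\to\mu}(E(\mu)-E(\nu))^+/W_2(\mu,\nu)$. Subtracting $E(\mu_0)$ in \eqref{convex}, dividing by $\alpha$, and sending $\alpha\to0$ along a sequence given by \eqref{liminf}, we obtain
\begin{equation}\label{hwi}
E(\mu)-E(\nu)\le|\partial E|(\mu)\,W_2(\mu,\nu)+\frac\lambda2\omega\big(W_2^2(\mu,\nu)\big).
\end{equation}

\section{Well-posedness and rate of convergence}\label{sec3}
Assumption \ref{main} is in force throughout this section. In section \ref{onestep}, we derive a discrete evolution variational inequality that uses geodesics only. We apply it in section \ref{wp} to construct the gradient flow, and we estimate the error in section \ref{ratesec}.

\subsection{One-step estimates}\label{onestep}

\begin{lemma}[tangent line inequality]\label{tangent}
Let $v\in J_\sigma\rho$ and $\nu\in D(E)$. Suppose $X,Y,Z$ have laws $\rho,v,\nu$, with $(X,Y)$ optimal and $(Y,Z)$ admissible. Then
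\[ \frac1\sigma\la X-Y,Z-Y\ra\le E(\nu)-E(v)+\frac\lambda2\omega(\|Z-Y\|^2). \]
\end{lemma}
\begin{proof}
Let $D=\|Z-Y\|>0$, and let $\mu_\alpha$ be the law of $Y_\alpha=Y+\alpha(Z-Y)$. Since $v$ is a minimizer and $W_2(\rho,\mu_\alpha)\le\|X-Y_\alpha\|$,
\[ \frac\alpha\sigma\la X-Y,Z-Y\ra-\frac{\alpha^2D^2}{2\sigma}\le E(\mu_\alpha)-E(v). \]
By \eqref{convex}, the right hand side is at most $\alpha\big[E(\nu)-E(v)+\frac\lambda2Dg(\alpha D)+\frac\lambda2\omega(D^2)\big]$. Divide by $\alpha$ and use \eqref{liminf}.
\end{proof}

It is useful to work with sequences more general than discrete gradient flows.

\begin{definition}[chain]
A \emph{chain} with step $h>0$ is a sequence $v_0,\dots,v_N$ such that $E(v_i)$ is nonincreasing and $v_i\in J_{\sigma_i}\rho_i$ for some $\sigma_i>0$ and $\rho_i\in\P_2(\Rd)$. For $0\le i<N$, we set $s_i:=W_2(\rho_i,v_i)/\sigma_i$, $b_i:=W_2(v_i,v_{i+1})$, and
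\begin{equation}\label{defect}
\epsilon_i^2:=h^2s_i^2+b_i^2-2h\big(E(v_i)-E(v_{i+1})\big)+\lambda h\,\omega(b_i^2).
\end{equation}
We also write $v(t):=v_{\lfloor t/h\rfloor}$ and $\mathcal R(\delta):=\sum_{i<N}(\epsilon_i+b_i^2/\delta)/G_{ih}(\delta)$.
\end{definition}

\begin{proposition}[forward discrete EVI]\label{forward}
The right hand side of \eqref{defect} is nonnegative, and for all $\nu\in D(E)$,
\begin{multline*}
W_2^2(v_{i+1},\nu)-W_2^2(v_i,\nu)\\ \le2h\big(E(\nu)-E(v_i)\big)+\lambda h\,\omega\big(W_2^2(v_i,\nu)\big)+b_i^2+2\epsilon_iW_2(v_i,\nu).
\end{multline*}
\end{proposition}
\begin{proof}
By gluing, choose $X,Y,Y',Z$ with laws $\rho_i,v_i,v_{i+1},\nu$ such that $(X,Y)$ is optimal and both $(Y,Y')$ and $(Y,Z)$ are optimal and admissible. Let $\xi=(X-Y)/\sigma_i$ and $V=Y'-Y+h\xi$. By Lemma \ref{tangent},
\[ \|V\|^2=b_i^2+h^2s_i^2+2h\la\xi,Y'-Y\ra\le\epsilon_i^2. \]
Moreover,
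\[ W_2^2(v_{i+1},\nu)\le\|Y'-Z\|^2=W_2^2(v_i,\nu)+b_i^2+2h\la\xi,Z-Y\ra-2\la V,Z-Y\ra, \]
and a second application of Lemma \ref{tangent} completes the proof.
\end{proof}

\subsection{Well-posedness of the gradient flow}\label{wp}

\begin{proposition}[distance between chains]\label{compare}
Let $v,v'$ be chains with $Nh,N'h'\ge T$. If $\delta>0$ satisfies $\delta\ge W_2(v_0,v_0')$ and $\delta\ge\max_ib_i+\max_jb_j'$, then
\[ W_2(v(t),v'(t))\le\big(8+2\mathcal R(\delta)+2\mathcal R'(\delta)\big)G_t(\delta)\quad\text{for }0\le t\le T. \]
\end{proposition}
\begin{proof}
For $t=(i+\theta)h=(j+\theta')h'$ with $\theta,\theta'\in[0,1]$, let $a(t)$ be the bilinear interpolation at $(\theta,\theta')$ of the four numbers $W_2^2(v_k,v'_l)$, where $k\in\{i,i+1\}$ and $l\in\{j,j+1\}$. The four distances differ by at most $\delta$, so each is at most $\sqrt{a}+\delta$. Differentiate $a$ and apply Proposition \ref{forward} to both chains. The energy is nonincreasing along a chain, so the energy terms contribute at most $2(E(v_j')-E(v_i))+2(E(v_i)-E(v'_j))=0$. Hence
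\[ \frac{da}{dt}\le2\lambda\,\omega\big((\sqrt a+\delta)^2\big)+2q\,(\sqrt a+\delta),\qquad q:=\frac{\epsilon_i+b_i^2/\delta}h+\frac{\epsilon_j'+(b_j')^2/\delta}{h'} . \]
Since $a(0)\le\delta^2$ and $2\omega(x)\le3\omega(2x/3)$, the result follows from Lemma \ref{gronwall} with $p=\delta/2$.
\end{proof}

For the discrete gradient flow itself, the available bound on $\sum_i\epsilon_i$ involves $g(\tau)$, which need not be small. We therefore pass to a coarser time scale at which $g$ is small.

\begin{lemma}[coarse graining]\label{coarse}
Let $\mu\in D(E)$ and $T,\eta>0$. For every discrete gradient flow from $\mu$ with sufficiently small time step $\tau$, there is a chain with $h\le\eta$, $Nh\ge T$, and
\[ \sup_{0\le t\le T}W_2\big(v(t),\mu_\tau^{\lfloor t/\tau\rfloor}\big)+\Big(\sum_ib_i^2\Big)^{1/2}+\sum_i\epsilon_i\le\eta . \]
\end{lemma}
\begin{proof}
Let $\tau\le r$, with $r$ small, and set $m=\lceil r/\tau\rceil$ and $h=m\tau\in[r,2r]$. Constants $C$ will not depend on $r$, $\tau$, or the choice of discrete flow. By (F1) and the pigeonhole principle, there is an integer $N\in[T/h,2T/h]$ such that $E_{Nm}-E_K\le Ch$, where $K:=(N+1)m$. By \eqref{basic}, $Q:=\sum_{k\le K}d_k^2\le C\tau$.

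By (F3), for each $k$ there are $\sigma\in(0,\tau)$ and $w_k\in J_\sigma\mu^k$ such that $S_k:=W_2(\mu^k,w_k)/\sigma$ satisfies
\begin{equation}\label{dg}
\tau^2S_k^2+d_{k+1}^2\le2\tau(E_k-E_{k+1}).
\end{equation}
By (F2), each of the $m$ sequences $v_i=w_{j+im}$, $0\le i\le N$, indexed by $0\le j<m$, is a chain with step $h$, and
\[ B_k:=W_2(w_k,w_{k+m})\le d_{k+1}+(d_{k+1}+\dots+d_{k+m})+d_{k+m+1}. \]
Thus $\sum_{k<Nm}B_k^2\le(m+2)^2Q$. Moreover, each chain satisfies $\sum_ib_i^2\le3(m+2)Q\le Cr$ and $W_2(v(t),\mu^{\lfloor t/\tau\rfloor})\le C\sqrt r$.

We now add \eqref{defect} over all $i$ and all $m$ chains. By \eqref{dg}, (F2), and \eqref{ell}, respectively,
\begin{align*}
\sum_{k<Nm}(h^2S_k^2+B_k^2)&\le2mh(E_0-E_K)+8mQ,\\
\sum_{k<Nm}\big(E(w_k)-E(w_{k+m})\big)&\ge m(E_m-E_{Nm}),\\
\sum_{k<Nm}\omega(B_k^2)&\le\ell(r)(Nmr^2+9m^2Q)\le Cm\,g(r).
\end{align*}
Hence one of the chains has $\sum_i\epsilon_i^2\le2h(E_0-E_m)+C(h^2+\tau+hg(r))$, and for this chain
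\[ \Big(\sum_i\epsilon_i\Big)^2\le N\sum_i\epsilon_i^2\le C\big(E_0-E_m+r+\tau/r+g(r)\big). \]
Since $W_2(\mu,\mu^m)\le C\sqrt r$, lower semicontinuity gives $E_0-E_m\to0$ as $r\to0$, uniformly in $\tau\le r$. It remains to choose $r$ by \eqref{liminf}, and then $\tau$ small compared with $r$.
\end{proof}

\begin{theorem}[well-posedness]\label{wellposed}
Suppose Assumption \ref{main} holds. Every $\mu\in D(E)$ is the initial value of a unique gradient flow $\mu(t)$, and $\mu_\tau^{\lfloor t/\tau\rfloor}\to\mu(t)$ locally uniformly in $t$ as $\tau\to0$, for any choice of discrete gradient flows. Any two gradient flows satisfy
\[ W_2(\mu(t),\nu(t))\le G_t\big(W_2(\mu(0),\nu(0))\big). \]
\end{theorem}
\begin{proof}
The last inequality, and with it uniqueness, follows from \eqref{two} with $E'=E$.

Given two discrete flows with small time steps, apply Proposition \ref{compare} with $\delta=2\eta$ to the chains of Lemma \ref{coarse}. As $\mathcal R+\mathcal R'\le1$, the discrete flows stay within distance $2\eta+10G_T(2\eta)$ on $[0,T]$. By completeness, they converge uniformly to a curve $\mu(t)$ with $\mu(0)=\mu$, and so do the chains as $\eta\to0$. By \eqref{basic}, the speeds $d_{\lceil t/\tau\rceil}/\tau$ are bounded in $L^2(0,T)$. Any weak limit $m$ of them satisfies $W_2(\mu(s),\mu(t))\le\int_s^tm$, so $\mu(t)$ is absolutely continuous.

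Finally, sum Proposition \ref{forward} over $\lfloor s/h\rfloor\le i<\lfloor t/h\rfloor$ and let $\eta\to0$. The terms containing $b_i$ and $\epsilon_i$ vanish in the limit. By (F1), lower semicontinuity, and Fatou's lemma, we obtain \eqref{evi} integrated over $[s,t]$.
\end{proof}

Taking the second chain in Proposition \ref{compare} from Lemma \ref{coarse} and sending $\eta\to0$, we see that every chain satisfies
\begin{equation}\label{chainerror}
W_2(v_N,\mu(Nh))\le\big(8+2\mathcal R(\delta)\big)G_{Nh}(\delta)\quad\text{if }\delta>\max\{W_2(v_0,\mu),\max_ib_i\}.
\end{equation}

\subsection{Rate of convergence of the discrete gradient flow}\label{ratesec}

\begin{theorem}[rate of convergence]\label{rates}
Suppose Assumption \ref{main} holds. Let $\mu\in D(E)$, $0<\tau<\min\{\tau_*,1/2\}$, and $t=n\tau\le T$, and let $\Delta>0$ be an upper bound for $E(\mu)-E(\mu^{n+1}_\tau)$. Then
\[ W_2(\mu^n_\tau,\mu(t))\le C\,G_t(\delta_\tau) \]
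in each of the following cases:
\begin{enumerate}[(i)]
\item $E$ is $\omega$-convex along generalized geodesics, and $\delta_\tau=\sqrt\tau$;
\item $E$ is $\omega$-convex along generalized geodesics, $|\partial E|(\mu)<+\infty$, $\omega(x)=O(\sqrt x)$ as $x\to0$, and $\delta_\tau=\tau$;
\item \eqref{R1} holds, and $\delta_\tau=\sqrt{\tau|\log\tau|}$;
\item \eqref{R1} holds, $|\partial E|(\mu)<+\infty$, and $\delta_\tau=\sqrt{\tau/\ell(\tau)}$.
\end{enumerate}
With no additional hypothesis, the estimate holds with $\delta_\tau=\sqrt{\tau|\log\tau|+g(\tau)}$. The constant $C$ depends only on $\omega,\lambda,T,\Delta$ and, in cases (ii) and (iv), on an upper bound for $|\partial E|(\mu)$.
\end{theorem}
\noindent By (F1), $\Delta$ can be chosen independently of $\tau$ for small $\tau$.

\begin{example}[constrained Newtonian interaction]
Let $\mathcal N$ be the Newtonian potential in dimension $d\ge2$, and let $E(\mu)=\frac12\int\mathcal N*\mu\,d\mu$ if $\|\mu\|_\infty\le1$ and $E(\mu)=+\infty$ otherwise. By \cite[Section 4]{Craig}, this energy satisfies Assumption \ref{main} and is $\omega$-convex along generalized geodesics for the log-Lipschitz modulus. Its slope is finite on $D(E)$ by \cite[Propositions 4.4 and 4.6]{Craig}. Hence $W_2(\mu^n_{t/n},\mu(t))=O(n^{-e^{-2\lambda t}})$ for every $\mu\in D(E)$.
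\end{example}

\begin{proof}[Proof of Theorem \ref{rates}]
We begin with a consequence of finite slope. In cases (ii) and (iv), there is $c$ with $\omega(x)\le c\sqrt x$ on $[0,2(T+1)\Delta]$. Set $P:=2|\partial E|(\mu)+\lambda c$. By \eqref{basic} and \eqref{hwi},
\[ \sum_{j\le k}d_j^2\le2\tau(E_0-E_k)\le\tau P\,W_2(\mu,\mu^k)\le\tau P\Big(k\sum_{j\le k}d_j^2\Big)^{1/2}. \]
Therefore the discrete speed is bounded on average:
\begin{equation}\label{speed}
\sum_{j=1}^kd_j^2\le k\tau^2P^2\quad\text{for }k\le n+1.
\end{equation}

\emph{Cases (i) and (ii).} Given $\nu\in D(E)$, apply Lemma \ref{tangent} to a generalized geodesic from $\mu^k$ to $\nu$ with base $\mu^{k-1}$. Since $2\la X-Y,Z-Y\ra=\|X-Y\|^2+\|Z-Y\|^2-\|X-Z\|^2$,
\[ W_2^2(\mu^k,\nu)-W_2^2(\mu^{k-1},\nu)\le2\tau(E(\nu)-E_k)-d_k^2+\lambda\tau\,\omega\big((W_2(\mu^{k-1},\nu)+d_k)^2\big). \]
For $s=(k-1+\theta)\tau$ with $\theta\in[0,1]$, set $p(s)=d_k$ and
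\[ a(s)=(1-\theta)W_2^2(\mu^{k-1},\mu(s))+\theta\,W_2^2(\mu^k,\mu(s)). \]
Note that $W_2(\mu^{k-1},\mu(s))\le\sqrt a+p$. We use the previous inequality with $\nu=\mu(s)$, and \eqref{evi} with $\nu=\mu^{k-1}$ and $\nu=\mu^k$. By concavity of $\omega$, for almost every $s$,
\[ a'\le2(1-\theta)(E_{k-1}-E_k)-d_k^2/\tau+\lambda\,\omega(a)+\lambda\,\omega\big((\sqrt a+2p)^2\big). \]
Let $I(s)$ be the integral over $[0,s]$ of the first two terms on the right. Again by concavity,
\[ \omega(a)+\omega\big((\sqrt a+2p)^2\big)+\omega(p^2)\le3\,\omega\big(\tfrac23(\sqrt a+2p)^2\big). \]
Lemma \ref{gronwall} thus gives $W_2(\mu^n,\mu(t))\le7G_t(\delta)$, provided that for all $s\le t$,
\begin{equation}\label{need}
\int_0^sp^2\le\delta^2s\quad\text{and}\quad I(s)\le4\delta^2+\lambda\int_0^s\omega(p^2).
\end{equation}
Since $p^2\le2\tau\Delta$ and $I\le\tau\Delta$, this holds with $\delta=\sqrt{2\tau\Delta}$. In view of \eqref{ell}, this proves (i).

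For (ii), take $\delta=\tau P$. The first condition in \eqref{need} follows from \eqref{speed}. Set $d_0:=\tau|\partial E|(\mu)$. By \eqref{hwi} if $k=1$, and by Lemma \ref{tangent} with $v=\mu^{k-1}$ if $k\ge2$,
\[ \tau(E_{k-1}-E_k)\le d_{k-1}d_k+\tfrac12\lambda\tau\,\omega(d_k^2). \]
Consequently,
\begin{align*}
I(s)-\lambda\int_0^s\omega(p^2)&\le\sum_{j=1}^{k-1}(d_{j-1}d_j-d_j^2)+\theta(2-\theta)d_{k-1}d_k-\theta d_k^2\\
&\le\tfrac12(d_0^2-d_{k-1}^2)+\tfrac14\theta(2-\theta)^2d_{k-1}^2\le\tfrac12d_0^2,
\end{align*}
which gives the second condition.

\emph{The remaining cases.} Consider the chain $v_i=\mu^{i+1}$, $0\le i\le n$, with step $\tau$, for which $\tau s_i=d_{i+1}$ and $b_i=d_{i+2}$. Write $\ell=\ell(\tau)\ge\ell(1)$. Lemma \ref{tangent} with $Z=X$ gives $d_k^2\le\tau(E_{k-1}-E_k)+\frac12\lambda\tau\omega(d_k^2)$. Inserting this into \eqref{defect} and using \eqref{ell},
\begin{equation}\label{jump}
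\epsilon_i^2\le d_{i+1}^2-d_{i+2}^2+2\lambda\tau\ell\,(\tau^2+d_{i+2}^2).
\end{equation}
We will take $\delta$ to be a constant multiple of $\delta_\tau$ that exceeds $d_1,\dots,d_{n+1}$. With the nonincreasing weights $\gamma_i:=\delta/G_{i\tau}(\delta)\le1$, it suffices by \eqref{chainerror} to prove
\begin{equation}\label{goal}
\sum_{i<n}\gamma_i\epsilon_i\le C\delta_\tau\quad\text{and}\quad\sum_{i<n}\gamma_ib_i^2\le C\delta_\tau^2.
\end{equation}

Let $\Gamma:=\tau\sum_{i<n}\gamma_i\le T$. We claim that $\ell\,\Gamma\le C$ in cases (iii) and (iv). This is clear unless $\tau$ is small, so assume $\delta\le\tau^{1/4}$. As long as $G_s(\delta)\le\tau^{1/8}$, its logarithmic derivative is at least $\lambda\ell(\tau^{1/8})\ge\ell/C$, by \eqref{R1}. Thus $\gamma_i\le e^{-\ell i\tau/C}+\tau^{1/8}$ and $\Gamma\le\tau+C/\ell+T\tau^{1/8}$. The claim follows, since $\ell$ grows at most like a power of $|\log\tau|$.

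Suppose first only that $\mu\in D(E)$. By \eqref{basic}, $\sum_kd_k^2\le C\tau$, which permits our choice of $\delta$ and gives the second bound in \eqref{goal}. Define $w_i$ by $1/w_i=1/(i+1)+\tau\ell$. Then $w_0\le1$, $0\le w_{i+1}-w_i\le1$, and $\tau\ell w_i\le1$. Summing \eqref{jump} by parts, we find $\sum_iw_i\epsilon_i^2\le C\tau$. Hence
\[ \Big(\sum_i\gamma_i\epsilon_i\Big)^2\le C\tau\sum_i\frac{\gamma_i^2}{w_i}\le C\tau\big(|\log\tau|+\ell\,\Gamma\big). \]
This proves (iii). As $\tau\ell\,\Gamma\le Tg(\tau)$, it also proves the estimate for general moduli.

In case (iv), \eqref{jump} and \eqref{speed} give
\[ d_{k+1}^2+\sum_{i<k}\epsilon_i^2\le C\tau^2(1+\ell k\tau),\qquad\sum_{i<k}b_i^2\le Ck\tau^2\qquad(0\le k\le n). \]
In particular, $d_k\le C\tau\sqrt\ell\le C\delta_\tau$, as required. Summation by parts yields $\sum_i\gamma_ib_i^2\le C\tau\Gamma$ and $\sum_i\gamma_i\epsilon_i^2\le C\tau^2(1+\ell\,\Gamma)\le C\tau^2$. Therefore $(\sum_i\gamma_i\epsilon_i)^2\le C\tau\Gamma$. Since $\tau\Gamma\le C\tau/\ell$, this proves \eqref{goal}.
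\end{proof}

\section{Sharpness of the rates and of Osgood's criterion}\label{sec4}

The main result of this section is that each of the four rates is attained.

\begin{theorem}[optimality]\label{sharp}
Let $d\ge2$ and $t>0$, and let $\omega$ be an Osgood modulus satisfying \eqref{R2}. Fix one of the cases (i)--(iv) of Theorem \ref{rates}. Consider pairs $(E,\mu)$ that satisfy Assumption \ref{main} and the hypotheses on $E$ and $\mu$ of that case, with $E(\mu)-\inf E\le1$ and, in cases (ii) and (iv), $|\partial E|(\mu)\le1$.
\begin{enumerate}[(a)]
\item There is $c>0$ such that, for every large $n$, some such pair has a discrete gradient flow with $W_2(\mu^n_{t/n},\mu(t))\ge c\,G_t(\delta_{t/n})$.
\item For every sequence $\theta_n\to0$, a single such pair has discrete gradient flows with $W_2(\mu^n_{t/n},\mu(t))\ge\theta_nG_t(\delta_{t/n})$ for infinitely many $n$.
\end{enumerate}
If $\omega(x)=x$, the energies may be taken convex.
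\end{theorem}

We work in $\P_2(\R^2)\subseteq\P_2(\Rd)$. Each energy will be continuous on a compact set $M$ and equal to $+\infty$ elsewhere, so it is lower semicontinuous and $\tau_*=+\infty$. We write $\sd$ for the distance on $M$ and on its factors. If $M=M_1\times M_2$ is a metric product and $(v_1(t),v_2(t))$ is a gradient flow, then taking $\nu=(v_1(t),w)$ in the Dini form of \eqref{evi} gives, for all $t>0$ and $w\in M_2$,
\begin{equation}\label{partial}
\frac{d^+}{dt}\sd^2(v_2(t),w)\le2\big(E(v_1(t),w)-E(v_1(t),v_2(t))\big)+\lambda\,\omega\big(\sd^2(v_2(t),w)\big).
\end{equation}
For a convex energy, $\lambda>0$ is arbitrary, so the last term may be omitted here and in \eqref{evi}.

\subsection{Amplification of errors}
We first show that an error created quickly by a convex energy can be amplified at the full rate $G_t$.

\begin{definition}[seed]
Let $M=M_0\times[0,\kappa]\subseteq\P_2(\R^2)$ be a metric product of a compact geodesic space and an interval, with points $(x,z)$. Let $\tau\le t_0$. A \emph{$(\tau,\delta,t_0)$-seed} is a continuous convex function $\phi$ on $M$, nonincreasing in $z$, together with a function $\phi_0(x)\le\phi(x,z)$ and points $x_0,x_1,\ldots\in M_0$, such that
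\begin{enumerate}[(S1)]
\item for $k\ge1$, $x_k$ minimizes $\phi_0+\frac1{2\tau}\sd^2(x_{k-1},\cdot)$ and $\phi(x_k,0)=\phi_0(x_k)$;
\item the gradient flow of $\phi$ from $(x_0,0)$ reaches the set $\{z\ge3\delta\}$ by time $t_0$.
\end{enumerate}
\end{definition}

\begin{lemma}[amplification]\label{amplify}
Let $\omega$ be as in Theorem \ref{sharp}, and consider a seed with $2\lambda t_0\ell(\delta)<1$. Let $g_0$ be concave and nondecreasing on $[0,+\infty)$, with $0\le g_0\le g$ and $g_0(r)\ge g(r)-\Lambda r$ on $[\delta,\kappa]$ for some $\Lambda\ge0$. Define
\[ E(x,z):=\phi(x,z)-H(z),\qquad H(z):=\frac\lambda2\int_0^zg_0\big(2(u-\delta)^+\big)\,du. \]
Then $E$ satisfies \eqref{convex} along geodesics with $\omega(r^2)$ replaced by $rg_0(r)\le\omega(r^2)$. The sequence $(x_k,0)$ is a discrete gradient flow of $E$, while the gradient flow from $(x_0,0)$ satisfies
\[ z(t)\ge\tfrac12\min\big\{\kappa,\,e^{-\lambda\Lambda t}G_t(\delta)\big\}\quad\text{for }t\ge t_0. \]
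\end{lemma}
\begin{proof}
By \eqref{R2} and \eqref{liminf}, $g(0+)=0$. Since $g_0$ is subadditive and concave, with $r=|w-z|$,
\[ H(w)-H(z)-H'(z)(w-z)\le\frac\lambda2\int_0^rg_0(2u)\,du\le\frac\lambda2\,rg_0(r). \]
Applying this with $z$ an intermediate point of a segment and $w$ each of its endpoints gives \eqref{convex}. Taking $z=\delta$ gives $H(w)\le\frac\lambda2\omega\big(((w-\delta)^+)^2\big)$. Hence $H(w)\le\frac\lambda2\ell(\delta)w^2\le w^2/(2\tau)$, and (S1) shows that $(x_k,0)$ is a discrete gradient flow.

In \eqref{partial} for the last factor, divide by $w-z(t)$ and let $w\downarrow z(t)$. As $\phi$ is nonincreasing in $z$, we obtain $z'\ge H'(z)$ almost everywhere on $\{z<\kappa\}$. In particular, $z(t)$ is nondecreasing.

Suppose that $z(t_0)\le2\delta$. By \eqref{two}, the distance $W$ between the flows of $E$ and $\phi$ satisfies $(W^2)'\le\lambda\omega(\delta^2)+\lambda\omega(W^2)$ on $[0,t_0]$. Since $2\lambda t_0\omega(\delta^2)<\delta^2$, we have $W<\delta$ on this interval, contradicting (S2).

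Thus $\zeta:=2(z-\delta)$ satisfies $\zeta(t_0)\ge2\delta\ge\delta e^{\lambda t_0\ell(\delta)}\ge G_{t_0}(\delta)$. For later times, as long as $\zeta\le\kappa$, we have $z<\kappa$ and $\zeta'\ge\lambda(\ell(\zeta)-\Lambda)\zeta$. Since $\ell$ is nonincreasing, $e^{\lambda\Lambda t}\zeta$ is then a supersolution of \eqref{ode}, which gives the lower bound.
\end{proof}

\subsection{Trapping the discrete gradient flow among ellipses}
Let $\mathcal C$ be the convex cap $\{\xi\in S^2:\xi_3\ge3(\xi_1^2+\xi_2^2)^{1/2}\}$, and let $K=\{r\xi:r\ge0,\ \xi\in\mathcal C\}$. For $y=r\xi\in K$, define
\[ \Sigma(y):=\frac{r^2}2\begin{pmatrix}1+\xi_1&\xi_2\\ \xi_2&1-\xi_1\end{pmatrix}. \]
We identify $(s,y,z)\in\R\times K\times\R$ with the law of $(s,z)+\Sigma(y)^{1/2}U$, where $U$ is uniform on the disc of radius $2$. This measure has mean $(s,z)$ and covariance $\Sigma(y)$. The squared Wasserstein distance between two such measures is the squared distance between their means plus $\operatorname{tr}\Sigma+\operatorname{tr}\Sigma'-2F$, where $F=\operatorname{tr}\big[(\Sigma^{1/2}\Sigma'\Sigma^{1/2})^{1/2}\big]$ \cite{Gelbrich}. For $2\times2$ matrices,
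\[ F^2=\operatorname{tr}(\Sigma\Sigma')+2\sqrt{\det\Sigma\det\Sigma'}=(rr')^2(1+\xi\cdot\xi')/2. \]
Our measures therefore form the metric product $\R\times K\times\R$, with
\[ \sd^2(r\xi,r'\xi')=r^2+(r')^2-2rr'c_\xi(\xi'),\qquad c_\xi(\xi'):=\sqrt{(1+\xi\cdot\xi')/2}. \]
Here $c_\xi(\xi')$ is the cosine of half the angle between $\xi$ and $\xi'$. Hence the part of $K$ over an arc of a great circle is a flat sector, whose angle is half the length of the arc. Segments in these sectors are geodesics, and convexity on $K$ will refer to them. A function $r\xi\mapsto rf(\xi)$, with $f$ smooth, is convex if
\[ \mathcal Df:=4f''+f\ge0 \]
along all unit speed great circles in $\mathcal C$.

Let $e=(0,0,1)$ and $q_\pm=(\pm1,1,5)/\sqrt{27}$. These points of $\mathcal C$ do not lie on a common great circle, and $q_+$ and $q_-$ are equidistant from $e$. For $\beta=1$, the next lemma provides two convex functions whose proximal maps send $q_-$ to $q_+$ and back, although both tend to $-\infty$ along the ray through $e$. In a Hilbert space, their sum would be bounded below.

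\begin{lemma}[trap]\label{trap}
There exist $L\ge1$ and $\eta\in(0,1)$ with the following property. If $\{p,q\}=\{q_+,q_-\}$ and $1\le\beta\le1+\eta$, there is a convex, $L$-Lipschitz, positively $1$-homogeneous function $\psi$ on $K$ such that $\psi(e)\le-\eta$ and $q$ minimizes $\psi+\frac12\sd^2(\beta p,\cdot)$.
\end{lemma}
\begin{proof}
Let $\mathbf n$ be a unit vector orthogonal to $q$ and $e$, and set $P(\xi)=\mathbf n\cdot\xi/\xi_3$. Fix $0<\vartheta<(p\cdot\mathbf n)^2/4$. For $A>0$ to be chosen, define
\[ \psi(r\xi)=rf(\xi),\qquad f:=\beta c_p-1+(1-\vartheta)(1-c_q)+AP^2. \]
We have $f\ge\beta c_p-1$, with equality at $q$. Therefore
\[ \psi(r\xi)+\tfrac12\sd^2(\beta p,r\xi)\ge\tfrac12r^2-r+\tfrac12\beta^2\ge\tfrac12(\beta^2-1), \]
with equality at $r\xi=q$. With $c:=c_p(e)=c_q(e)<1$, we have $f(e)=(\beta-1)c-\vartheta(1-c)$, which is at most $-\eta$ if we set $\eta:=\vartheta(1-c)/2$.

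It remains to prove convexity. Along a unit speed great circle, $\xi''=-\xi$. For $u\in\mathcal C$, differentiation gives
\[ \mathcal Dc_u=\frac{1-(u\cdot\xi)^2-(u\cdot\xi')^2}{4c_u^3}=\frac{(u\cdot(\xi\times\xi'))^2}{4c_u^3}\ge0 . \]
In particular, it suffices to consider $\beta=1$. With $w=\xi_3'/\xi_3$, we have $|w|\le1/3$ and $P''=-2wP'$, so
\[ \mathcal D(P^2)=8(P'-wP)^2+(1-8w^2)P^2 . \]
This is positive unless $P=P'=0$, that is, unless $\xi\times\xi'=\pm\mathbf n$. In that case $\mathcal Dc_q=0$, and $\mathcal D(f-AP^2)\ge(p\cdot\mathbf n)^2/4-\vartheta>0$. By compactness of the unit tangent bundle of $\mathcal C$, we have $\mathcal Df\ge0$ everywhere once $A$ is large. Finally, $\psi$ is Lipschitz, uniformly in $\beta$, because $f$ is smooth.
\end{proof}

We now use the variable $s$ as a clock, so that the discrete flow meets these functions one at a time.

\begin{proposition}[a seed among ellipses]\label{curved}
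There are absolute constants $B_0,c_0>0$ such that, whenever $B_0\le B\le S$ and $\kappa\ge\log B$, there is a $(1,c_0\log B,B^2S^2)$-seed with
\[ M_0\subseteq[0,2BS]\times\{y\in K:|y|\le\log B\},\qquad\operatorname{osc}\phi\le2\log B,\qquad\operatorname{Lip}\phi\le2/S. \]
\end{proposition}
\begin{proof}
Set $a=1/(160L)$ and $R=(a\eta/100)\log B$. We take $B_0$ large, so that in particular $\eta R\ge4$ and $2/S^2\le\eta$. Define an increasing sequence by $s_0=S$ and $s_k-s_{k-1}=1/s_k$, so that $1\le s_k^2-s_{k-1}^2\le2$. Let $N$ be the first index with $s_N\ge BS$, and let $M_0=[S,s_N]\times\{y\in K:|y|\le R\}$.

Let $q_k$ alternate between $q_+$ and $q_-$, and put $a_k=a/s_k^2$. Set $x_k=(s_k,a_kq_k)$ for $k\le N$ and $x_k=x_N$ for $k>N$. For $1\le k\le N$, let $\psi_k$ be given by Lemma \ref{trap} with $q=q_k$ and $\beta=a_{k-1}/a_k$. Let $l_k$ be the tangent line to $-\log s$ at $s_k$, that is,
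\[ l_k(s)=-\log s-\chi(s/s_k),\qquad\chi(u):=u-1-\log u. \]
With maxima taken over $1\le k\le N$, define
\begin{align*}
\phi_1(s,y)&=\max_k\,[l_k(s)+a_k\psi_k(y)], & \phi_0&=\max\{\phi_1(x_N),\phi_1\},\\
\Psi_k(y,z)&=\max\{\psi_k(y),-1-z\}, & \phi&=\max\big\{\phi_1(x_N),\max_k\,[l_k+a_k\Psi_k]\big\}.
\end{align*}
Then $\phi$ is convex, nonincreasing in $z$, and $(2/S)$-Lipschitz, and $\phi\ge\phi_0$.

\emph{The discrete flow.} We claim that the maximum defining $\phi_1(x_k)$ is attained at the index $k$. For $j\neq k$ and $u=s_k/s_j$, it suffices to check that
\[ \chi(u)\ge La_k(a_j+a_k)=La^2s_k^{-4}(1+u^2). \]
If $u\ge2$, the right hand side is at most $2La^2<\chi(2)$. If $u\le2$, then $|u-1|\ge s_k^{-2}/2$ gives $\chi(u)\ge(u-1)^2/8\ge s_k^{-4}/32$, which suffices since $5La^2\le1/32$.

By homogeneity and the choice of $s_k$, the point $x_k$ minimizes $l_k+a_k\psi_k+\frac12\sd^2(x_{k-1},\cdot)$. By the claim, it also minimizes $\phi_1+\frac12\sd^2(x_{k-1},\cdot)$ for $k\le N$. In particular $\phi_1(x_k)\ge\phi_1(x_N)$, so we may replace $\phi_1$ by $\phi_0$, of which $x_N$ is a global minimizer. Since $\psi_j(a_kq_k)\ge-La\ge-1$, we also have $\phi(x_k,0)=\phi_0(x_k)$. This proves (S1).

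\emph{The continuous flow.} On $M$, we have $|a_k\Psi_k|\le aLR/S^2\le1/160$. For each $s\in[S,s_N]$, some $k$ satisfies $1-S^{-2}\le s/s_k\le1$, and so $\chi(s/s_k)\le1/160$. Hence $|\phi+\log s|\le1/80$, which gives the bound on the oscillation. It also follows that any index $k$ attaining the maximum in $\phi$ has $\chi(s/s_k)\le3/160$, and therefore
\begin{equation}\label{active}
s/2\le s_k\le2s.
\end{equation}
Likewise, the constant $\phi_1(x_N)$ does not attain the maximum when $s\le BS/2$.

Write the flow from $(x_0,0)$ as $(s(t),w(t))$, with $w=(y,z)$. By \eqref{active}, the one-sided derivatives of $\phi$ in $s$ are at least $-2/s$. Applying \eqref{partial} to the first coordinate, with test points increasing to $s(t)$, gives $s'\le2/s$ almost everywhere. Thus $s(t)^2\le S^2+4t$. Define $t_1$ by $S^2+4t_1=B^2S^2/4$.

Suppose that $1+z(t)\le\eta R/2$ on $[0,t_1]$. Let $w_R=(Re,R)$, and for $t\le t_1$ let $k$ attain the maximum in $\phi(s(t),w_R)$. We have $\Psi_k(w_R)\le-\eta R$ and $\Psi_k(w(t))\ge-\eta R/2$. By \eqref{partial} and \eqref{active},
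\[ \frac{d^+}{dt}\sd^2(w(t),w_R)\le-a_k\eta R\le-\frac{a\eta R}{4(S^2+4t)} . \]
Integrating over $[0,t_1]$ gives
\[ 5R^2\ge\sd^2(w(0),w_R)\ge\frac{a\eta R}{16}\log\frac{B^2}4\ge\frac{a\eta R}{16}\log B=\frac{25}4R^2, \]
a contradiction. Hence $z$ exceeds $\eta R/2-1\ge\eta R/4$ by time $t_1$, and (S2) holds with $c_0=a\eta^2/1200$.
\end{proof}

\subsection{Optimality of the rates}

\begin{proof}[Proof of Theorem \ref{sharp}]
Fix $\kappa>0$. We claim that there is $c(\kappa)>0$ such that, for all small $\tau$, there is a $(\tau,\delta,t_0)$-seed on some $M_0\times[0,\kappa]$ with
\[ \delta=c(\kappa)\delta_\tau,\qquad t_0\le t,\qquad2\lambda t_0\ell(\delta)<1,\qquad\operatorname{osc}\phi\le\kappa, \]
whose measures are supported in $B_{2\kappa}(0)$, and with $\operatorname{Lip}\phi\le\kappa$ in cases (ii) and (iv).

In cases (i) and (ii), we use Dirac masses at points $(s,z)\in[0,9\delta]\times[0,\kappa]$. Between these, all generalized geodesics are geodesics. With $A=9\delta/\tau$, let
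\[ \phi=A\max\{s,2s-z\},\qquad\phi_0=As,\qquad x_0=9\delta,\qquad x_k=0\ \text{ for }k\ge1. \]
Then (S1) holds. The gradient flow moves with velocity $A(-2,1)$ until time $\tau/3$, when $z=3\delta$, so we may take $t_0=\tau$. We have $\operatorname{osc}\phi=162\delta^2/\tau$ and $\operatorname{Lip}\phi\le21\delta/\tau$. The claim follows for $c(\kappa)$ small, since $\tau\ell(\delta)\le g(\delta)/c(\kappa)\to0$.

In cases (iii) and (iv), we apply Proposition \ref{curved} with $\kappa/\rho$ in place of $\kappa$, dilate $\R^2$ by the factor $\rho$, and multiply the energy by $\rho^2/\tau$. The result is a seed with
\[ \delta=c_0\rho\log B,\qquad t_0=\tau B^2S^2,\qquad\operatorname{osc}\phi\le\frac{2\rho^2\log B}\tau,\qquad\operatorname{Lip}\phi\le\frac{2\rho}{\tau S}, \]
whose measures are supported within distance $\kappa+O(\rho BS)$ of the origin.

In case (iii), take $B=S=\tau^{-1/8}$ and $\rho^2=\kappa\tau/(2\log B)$. Then $\delta$ is a constant multiple of $\sqrt{\tau|\log\tau|}$, $t_0=\sqrt\tau$, and $\rho BS\to0$. For small $\tau$, $t_0\ell(\delta)\le g(\sqrt\tau)\to0$.

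In case (iv), take $B=B_0$ and $\rho=\kappa\tau S/2$, with $S$ determined by $t_0=c_1/\ell(\tau)$. Then $\delta$ is a constant multiple of $\sqrt{\tau/\ell(\tau)}$. Since $\tau\ell(\tau)\to0$, we have $S\to\infty$, so eventually $\delta\ge\tau$ and $t_0\ell(\delta)\le c_1$. The quantities $t_0$, $\operatorname{osc}\phi$, and $\rho BS$ are $O(c_1)$. Choosing $c_1$ small proves the claim.

Let $\hat g(r):=g(\min\{r,r_0\})$, which is concave and nondecreasing, and fix a small $\kappa\le\min\{r_0,1/2\}$. Part (a) follows from Lemma \ref{amplify}, with $\tau=t/n$, $g_0=\hat g$, and $\Lambda=0$, together with \eqref{ell}. Indeed, the error is at least $z(t)$, and $G_t(\delta)\le\kappa$ for large $n$. The normalizations hold because $\operatorname{osc}E\le\kappa+\frac\lambda2\omega(\kappa^2)$ and $H$ vanishes near $z=0$.

For part (b), we combine countably many such examples. Let $\kappa_j=2^{-j}\kappa$ and, for a sequence $0=\Lambda_0<\Lambda_1<\cdots$, define
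\[ g_j(r):=\int_0^r\big(\min\{\hat g',\Lambda_j\}-\min\{\hat g',\Lambda_{j-1}\}\big). \]
These functions are concave and nondecreasing, and $\sum_{j\ge1}g_j\le g$. Given $\Lambda_{j-1}$, choose $n_j>n_{j-1}$ so large that the claim applies with $\kappa_j$ and $\tau=t/n_j$, that $G_t(\delta)\le\kappa_j$, and that
\[ \theta_{n_j}\le\tfrac12\min\{1,c(\kappa_j)\}\,e^{-\lambda(\Lambda_{j-1}+1)t}. \]
Then choose $\Lambda_j$ so that $\int_0^{r_0}(\hat g'-\Lambda_j)^+\le\delta$, which ensures $g_j(r)\ge g(r)-(\Lambda_{j-1}+1)r$ on $[\delta,\kappa_j]$. Lemma \ref{amplify} yields an energy $E^{(j)}=\phi^{(j)}-H^{(j)}$ on a space $M^{(j)}$ whose error for $n=n_j$ is at least $\theta_nG_t(\delta_{t/n})$. We normalize $E^{(j)}$ to vanish at the initial point.

The sum $E=\sum_jE^{(j)}$ converges uniformly on the compact $\ell^2$ product $\prod_jM^{(j)}$, and its oscillation is at most $1$ for small $\kappa$. If $r^2=\sum_jr_j^2$, then $\sum_jr_jg_j(r_j)\le\omega(r^2)$. Hence $E$ is $\omega$-convex. For the same reason, $\sum_jH^{(j)}\le\frac\lambda2\omega(r^2)=o(r)$ at distance $r$ from the initial point, so the slope there is at most $\kappa$ in cases (ii) and (iv). Discrete gradient flows of the factors combine to a discrete gradient flow of $E$. By \eqref{partial} and uniqueness, the components of the gradient flow of $E$ are the gradient flows of the $E^{(j)}$. Thus $E$ has the required error for every $n_j$.

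It remains to embed the product in $\P_2(\R^2)$. We use
\[ (\mu_j)_{j\ge1}\mapsto\sum_j2^{-j}\,T_j\#\mu_j,\qquad T_j(x)=2^{j/2}x+(10j,0). \]
The $j$th term is supported in the unit ball about $(10j,0)$. On each ball, optimal Kantorovich potentials may be chosen bounded above by $4$, while points of different balls have squared distance at least $64$. These potentials are therefore jointly feasible, and the map is an isometry by duality.

In cases (i) and (ii), we first regard each coordinate $s$ and $z$ as a separate factor, consisting of Dirac masses on the first axis. All measures in $D(E)$ then lie on that axis. Coupling them monotonically with the first coordinate of a given base measure shows that segments in the product are generalized geodesics with that base.

Finally, if $\omega(x)=x$, we may instead use $g_j=0$ and $\Lambda=1$ throughout, so that $E$ is convex.
\end{proof}

\subsection{Necessity of Osgood's criterion}

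\begin{proposition}\label{necessary}
Let $\omega$ be a modulus with $\int_0^1dx/\omega(x)<+\infty$. In every dimension, there is an energy that is $\omega$-convex along generalized geodesics, satisfies the other conditions of Assumption \ref{main}, and has two gradient flows with the same initial data.
\end{proposition}
\begin{proof}
Let $\gamma(r)=\min\{g(r),\sqrt r\}$ and $g_*(r)=\min_{[r,1]}\gamma$ for $0<r\le1$, with $g_*(0)=0$. Then $g_*$ is continuous and nondecreasing. Since $\gamma(r)/r$ is nonincreasing, so is $g_*(r)/r$, and $g_*$ is subadditive. As $r\gamma(r)$ is nondecreasing, $\gamma$ varies by at most a factor $2$ on each interval $[2^{-j-1},2^{-j}]$. Hence $1/g_*(r)\le2\sum_{j\ge0:\,2^{-j}\ge r}1/\gamma(2^{-j})$, and
\[ \int_0^1\frac{dr}{g_*(r)}\le2\sum_{j\ge0}\frac{2^{-j}}{\gamma(2^{-j})}\le8\int_0^1\frac{dr}{\gamma(r)}<+\infty. \]
Let $V(z)=-\frac\lambda2\int_0^zg_*$. Define $E(\delta_{ze_1})=V(z)$ for $z\in[0,1]$, and $E=+\infty$ otherwise. By subadditivity,
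\[ V(w)\ge V(z)+V'(z)(w-z)-\tfrac\lambda2\,\omega(|w-z|^2). \]
Thus $E$ is $\omega$-convex along generalized geodesics, and every solution of $z'=\frac\lambda2g_*(z)$, stopped when it reaches $1$, satisfies \eqref{evi}. Since $1/g_*$ is integrable, both $z\equiv0$ and a nonzero solution start from $0$.
\end{proof}

\appendix
\section{}

\subsection{Proof of the Gronwall inequality}\label{app1}
\begin{proof}[Proof of Lemma \ref{gronwall}]
Let $A(t)\ge4\delta^2$ be the right hand side of the assumed inequality for $a$. Write $G=G_t(\delta)$ and $m=\sqrt A/G$, so that $m(0)=2$. Wherever $m\ge2$, \eqref{ell} and \eqref{ode} give
\[ A'\le2\frac{G'}G(\sqrt A+2p)^2+4q\sqrt A,\qquad\text{hence}\qquad m'\le4p\frac{G'}{G^2}+2p^2\frac{G'}{G^3}+\frac{2q}G . \]
The weights $G'/G^2=\lambda\ell(G)/G$ and $G'/G^3$ are nonincreasing in time. Moreover, $\int_0^sp^2\le\delta^2s$ and $\int_0^sp\le\delta s$ for all $s$. Integrating by parts,
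\[ \int_0^t4p\frac{G'}{G^2}\le4\delta\int_0^t\frac{G'}{G^2}\le4,\qquad\int_0^t2p^2\frac{G'}{G^3}\le2\delta^2\int_0^t\frac{G'}{G^3}\le1. \]
Therefore $m(t)\le7+2\int_0^tq/G$.
\end{proof}

\subsection{Moduli that are not concave}
The existence, uniqueness, and convergence statements of Theorem \ref{wellposed} remain true if $\omega$ is not concave. Indeed, neither \eqref{two} nor Lemma \ref{tangent} uses concavity, and along geodesics the latter improves itself, as follows.

Divide an admissible geodesic of length $D$ into $k$ equal pieces. A proper subarc is the only geodesic between its endpoints \cite[Lemma 7.2.1]{AGS}, so it is admissible. The second differences of $E$ at the division points are therefore at least $-\lambda\omega(D^2/k^2)$. Applying Lemma \ref{tangent} to the first piece and summing, we may replace $\omega(D^2)$ in that lemma by $k^2\omega(D^2/k^2)$. Taking $k=\lceil D/\sqrt y\rceil$ and optimizing over $y>0$, we may replace $\omega$ by
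\[ \bar\omega(x):=\inf_{y>0}2(1+x/y)\,\omega(y)\le4\,\omega(x). \]
This function is either a concave Osgood modulus or identically zero. In the latter case we use $\bar\omega(x)=x$ instead. Sections \ref{onestep} and \ref{wp} use convexity only through Lemma \ref{tangent} for optimal pairs, so they apply with $\bar\omega$. The term $\omega(W_2^2(v_i,\nu))$ in Proposition \ref{forward} may also be kept as it is, so the limit satisfies \eqref{evi} with the original $\omega$.

\end{document}
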